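\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eigenvalue ratios of elliptic operators with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the ratio of the $k$-th to the first Dirichlet eigenvalue of a polyharmonic operator can grow with $k$. For homogeneous membranes, clamped plates and buckled plates we find the exact asymptotics of the supremum of this ratio over all domains of $\R^N$. For membranes, the ball is asymptotically the unique maximizer. For operators of order $2m$ with a mass density, we prove that bounds with the Weyl exponent hold uniformly in the density if and only if $N>2m$. A version on submanifolds of dimension at least three gives a Reilly inequality for all eigenvalues and all densities.
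\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^N$, $N\geq2$, and let $\lambda_1[\rho]\leq\lambda_2[\rho]\leq\cdots$ be the eigenvalues of
\begin{equation}\label{P1}
(-\Delta)^mu=\lambda\rho u
\end{equation}
with Dirichlet boundary conditions. In the plane they are the squared frequencies of a fixed membrane ($m=1$) or of a clamped plate ($m=2$) of mass density $\rho$. For homogeneous bodies we treat the more general Dirichlet problem
\begin{equation}\label{P2}
(-\Delta)^mu=\lambda(-\Delta)^lu,\qquad 0\leq l<m,
\end{equation}
which also includes the buckling of a plate ($m=2$, $l=1$). We denote its eigenvalues by $\lambda_k(\Omega)$ and set $s:=m-l$.

How large can $\lambda_k/\lambda_1$ be, if nothing is known about the body? This question goes back to Payne, P\'olya and Weinberger \cite{ppw}; see \cite{ash99} for its history. We are interested in large $k$. By Weyl's law, no bound can grow more slowly than $k^{2m/N}$ for \eqref{P1}, or than $k^{2s/N}$ for \eqref{P2}.

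The homogeneous membrane is the best understood case. Ashbaugh and Benguria \cite{ab92} proved that the ball maximizes $\lambda_2/\lambda_1$. Numerical maximizers for other small values of $k$ are given in \cite{osting}, and recent work on consecutive ratios can be found in \cite{hszz}. Bounds of the correct order in $k$ are due to Hermi \cite{hermi} and to Cheng and Yang \cite{cy07} (see also \cite{hh}). The latter authors deduce
$$
\lambda_{k+1}\leq\Big(1+\frac4N\Big)k^{\frac2N}\lambda_1
$$
from Yang's inequality
\begin{equation}\label{yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\leq\kappa\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i,
\end{equation}
which holds with $\kappa=4/N$. These works leave the best constant undetermined. In the plane the bound above is $3k$, while the ratio for the disk is about $0.69\,k$.

For plates even the power of $k$ has remained open, as far as we know. An inequality of the form \eqref{yang} gives the growth $k^{\kappa/2}$. It is known with $\kappa=8(N+2)/N^2$ for the clamped plate (see \cite{cim}) and with $\kappa=4(N+4/3)/N^2$ for the buckling problem \cite{cy12}. In the plane this gives $k^4$ and $k^{5/3}$, instead of $k^2$ and $k$. The Weyl exponents would follow from the conjectured values $\kappa=8/N$ and $\kappa=4/N$, see \cite{cw,cy12}. For non-homogeneous membranes, the known extensions of these inequalities involve the quotient $\sup\rho/\inf\rho$ (see \cite{ash02}).

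Our starting point is the work of Colbois and Provenzano \cite{cp} on the Neumann eigenvalues of \eqref{P1} with prescribed total mass. Following Korevaar \cite{korevaar} and Colbois and El Soufi \cite{ces}, they use a theorem of Grigor'yan, Netrusov and Yau \cite{gny} to find $k$ disjoint annuli, each carrying a fixed multiple of $1/k$ of the mass. On each annulus they place a cut-off function, whose energy is controlled by scale invariance and H\"older's inequality if $N\geq2m$. They obtain counterexamples by concentrating the mass at points. Dirichlet conditions and eigenvalue ratios are not studied in \cite{cp}.

A cut-off function does not satisfy the Dirichlet conditions, but its product with an eigenfunction does. We therefore apply the same scheme to the measure $\rho\,(u_1^2+\cdots+u_j^2)\,dx$, where $u_1,\dots,u_j$ are the first eigenfunctions. The volume of the annuli is replaced by a second measure, whose mass is bounded by a Sobolev inequality for orthonormal systems. For $N>2m$ we obtain (Theorem \ref{thm_density})
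\begin{equation}\label{I1}
\lambda_k[\rho]\leq C_{N,m}\Big(\frac kj\Big)^{\frac{2m}N}\lambda_j[\rho],\qquad 1\leq j\leq k.
\end{equation}
Concentration of mass shows that the restriction on $N$ is necessary (Theorem \ref{thm_counter}). In words:

{\it ``If $N>2m$, the eigenvalue ratios of \eqref{P1} satisfy Weyl-type bounds which depend neither on the domain nor on the density. If $N\leq2m$, each of them is unbounded on every domain''}.

For problem \eqref{P2} the annuli can be replaced by equal cubes, and the analogue of \eqref{I1}, with exponent $2s/N$, holds in every dimension (Theorem \ref{thm_order}). This settles the power of $k$ for clamped and buckled plates. We do not prove the conjectured forms of \eqref{yang}.

By placing many test functions in each cube we also find the best constant. Let $\omega_N$ be the volume of the unit ball and
\begin{equation}\label{star}
W_N:=4\pi^2\omega_N^{-\frac2N},\qquad\lambda_j^*:=\inf_\Omega|\Omega|^{\frac{2s}N}\lambda_j(\Omega).
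\end{equation}
We prove in Theorem \ref{thm_sharp} that, for all $m$, $l$, $N$ and $j$,
\begin{equation}\label{I2}
\lim_{k\to\infty}k^{-\frac{2s}N}\sup_\Omega\frac{\lambda_k(\Omega)}{\lambda_j(\Omega)}=\frac{W_N^s}{\lambda_j^*}.
\end{equation}
Here $\Omega$ ranges over all non-empty bounded open sets. The difficulty is that the competing sets change with $k$ and have no regularity, so that Weyl's law cannot be applied to them. The ball realizes $\lambda_1^*$ for membranes, by the Faber--Krahn inequality, and for clamped plates when $N=2,3$, by \cite{nadir,ab95}. Hence:

{\it ``For membranes, and for clamped plates in dimensions two and three, the ball maximizes $\lambda_k/\lambda_1$ up to a factor which tends to one as $k\to\infty$''}.

For membranes we add a remainder estimate, and we show that asymptotic maximizers converge to the ball in a spectral sense (Theorem \ref{thm_ball}).

The method has two geometric applications. The first is a Weyl-type ratio bound in hyperbolic space (Theorem \ref{thm_hyp}). The second concerns the eigenvalues $0=\mu_0[\rho]<\mu_1[\rho]\leq\cdots$ of $-\Delta u=\mu\rho u$ on a closed $N$-dimensional submanifold $\Sigma$ of $\R^d$, with mean curvature vector $H$. For $N\geq3$ we prove (Corollary \ref{cor_reilly})
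\begin{equation}\label{I3}
\mu_k[\rho]\leq CN^2\,\frac{\int_\Sigma|H|^2}{\int_\Sigma\rho}\,k^{\frac2N},
\end{equation}
where $C$ is an absolute constant. For $k=1$ and $\rho\equiv1$ this is Reilly's inequality \cite{reilly}, up to the constant. Kokarev \cite{kokarev} obtained bounds which are linear in $k$ and depend on $d$. He asked whether, for $\rho\equiv1$, one can have the power $k^{2/N}$ with a constant depending only on $N$. The answer is affirmative for all $N\geq2$. That special case can also be derived from earlier results (see Remark \ref{rem_ehi}); the new feature of \eqref{I3} is that $\rho$ is arbitrary.

Section \ref{sec_pre} fixes the notation. Section \ref{sec_density} deals with arbitrary densities, Section \ref{sec_hom} with homogeneous bodies and Section \ref{sec_sub} with submanifolds. Two auxiliary lemmas are proved in Appendix \ref{app}.

\section{Preliminaries and notation}\label{sec_pre}

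Functions in $H^m_0(\Omega)$ are extended by zero, and $\|\cdot\|$ is the $L^2$-norm. We set $|D^iu|^2:=\sum_{|\alpha|=i}\frac{i!}{\alpha!}|\partial^\alpha u|^2$, so that $\|D^iu\|=\|(-\Delta)^{i/2}u\|$ on $\R^N$. H\"older's inequality for the Fourier transform gives
\begin{equation}\label{interp}
\|D^iu\|\leq\|u\|^{1-\frac im}\|D^mu\|^{\frac im},\qquad0\leq i\leq m.
\end{equation}
The letters $c,C$ denote positive constants whose value may change. Unless otherwise stated, they depend only on $N$, $m$ and $l$.

The eigenvalues of \eqref{P1} are given by
\begin{equation}\label{minmax}
\lambda_k[\rho]=\inf_{\substack{V\leq C_c^\infty(\Omega)\\\dim V=k}}\ \sup_{0\neq u\in V}\frac{\int_\Omega|D^mu|^2dx}{\int_\Omega\rho u^2dx}.
\end{equation}
We take \eqref{minmax} as a definition when $\Omega$ is any open set and $\rho\in L^1_{\rm loc}(\Omega)$ is non-negative and not almost everywhere zero. Such a function $\rho$ is called a density.

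For bounded $\Omega$, the eigenvalues $\lambda_k(\Omega)$ of \eqref{P2} are given by the same formula with the quotient
$$
R(u):=\|D^mu\|^2/\|D^lu\|^2,
$$
and $C_c^\infty(\Omega)$ may be replaced by $H^m_0(\Omega)$. We put $\lambda_k(\emptyset)=+\infty$. The eigenvalues decrease when $\Omega$ increases, they satisfy $\lambda_k(t\Omega)=t^{-2s}\lambda_k(\Omega)$, and the spectrum of a disjoint union is the union of the spectra. We need their asymptotic behavior only on regular sets (see \cite{bs}).

\begin{thm}\label{weyl}
If $\Omega$ is a bounded open set with Lipschitz boundary, then $\lambda_k(\Omega)\sim W_N^s(k/|\Omega|)^{2s/N}$ as $k\to\infty$.
\end{thm}

The sequence $i\mapsto\|D^iu\|$ is log-convex, so $R(u)\geq(\|\nabla u\|/\|u\|)^{2s}$. The Faber--Krahn inequality then shows that the numbers $\lambda_j^*$ in \eqref{star} are positive.

\section{Ratio bounds with arbitrary density}\label{sec_density}

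In this section we prove \eqref{I1}, show that it fails for $N\leq2m$, and apply the argument in hyperbolic space.

\subsection{Uniform bounds for \texorpdfstring{$N>2m$}{N>2m}}

An annulus is a set $A=\{r_1\leq|x-a|<r_2\}$ with $0\leq r_1<r_2<\infty$. We write $2A=\{r_1/2\leq|x-a|<2r_2\}$. The following is the Euclidean case of \cite[Theorem 1.1]{gny}.

\begin{thm}\label{gny}
Let $\nu$ be a finite non-atomic Borel measure on $\R^N$ and let $k\in\mathbb N$. There are annuli $A_1,\dots,A_k$ such that the sets $2A_i$ are pairwise disjoint and $\nu(A_i)\geq c_N\nu(\R^N)/k$ for all $i$.
\end{thm}

Fix a smooth $\theta:\R\to[0,1]$ which equals $1$ on $]-\infty,5/4]$ and $0$ on $[7/4,\infty[$. To an annulus $A$ we associate the function
$$
\chi_A(x):=\theta(|x-a|/r_2)\big(1-\theta(2|x-a|/r_1)\big),
$$
omitting the second factor if $r_1=0$. It is supported in $2A$ and equals $1$ on $A$. By scaling,
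\begin{equation}\label{cutoff}
\|D^i\chi_A\|_{L^{N/i}(\R^N)}\leq C,\qquad1\leq i\leq m.
\end{equation}

\begin{thm}\label{thm_density}
Let $N>2m$. There exists $C_{N,m}$ such that \eqref{I1} holds for every open set $\Omega\subset\R^N$, every density $\rho$ and all $1\leq j\leq k$.
\end{thm}

\begin{rem}
Let $\mathcal N(\rho)=\#\{k:\lambda_k[\rho]<1\}$ be the number of negative eigenvalues of $(-\Delta)^m-\rho$. The theorem gives
$$
\mathcal N(t\rho)\geq c\,t^{\frac N{2m}}\mathcal N(\rho)\qquad\text{for all }t\geq1.
$$
The limit $t\to\infty$ is the Cwikel--Lieb--Rozenblum inequality, whose dual form enters our proof. For $m=1$ and eigenvalue moments of order at least two, an exact monotonicity in $t$ is due to Stubbe \cite{stubbe}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_density}]
Let $\lambda>\lambda_j[\rho]$. Choose a $j$-dimensional subspace of $C_c^\infty(\Omega)$ on which the quotient in \eqref{minmax} is at most $\lambda$, and a basis $u_1,\dots,u_j$ of it which is orthonormal for the norm $\|D^mu\|$. For $0\leq i\leq m$ put
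$$
f_i:=\sum_{q=1}^j|D^iu_q|^2,\qquad p_i:=\frac N{N-2(m-i)}.
$$
Then $\int f_i^{p_i}dx\leq Cj$. For $i=m$ this is the normalization. For $i<m$ it follows from Lemma \ref{rumin}, applied with $a=b=m-i$ to $\partial^\alpha u_1,\dots,\partial^\alpha u_j$, for each $|\alpha|=i$. Thus the measures
$$
\nu:=\rho f_0\,dx,\qquad\sigma:=\sum_{i=0}^mf_i^{p_i}\,dx
$$
are finite, with $\nu(\R^N)\geq j/\lambda$ and $\sigma(\R^N)\leq Cj$.

We apply Theorem \ref{gny} to $\nu$ with $2k$ annuli, and keep the $k$ annuli $A$ for which $\sigma(2A)$ is smallest. Each of them satisfies $\sigma(2A)\leq Cj/k$ and
\begin{equation}\label{den}
\sum_{q=1}^j\int\rho\,(\chi_Au_q)^2dx\geq\nu(A)\geq\frac{cj}{k\lambda}.
\end{equation}
By the Leibniz rule, H\"older's inequality and \eqref{cutoff},
\begin{multline}\label{num}
\sum_{q=1}^j\|D^m(\chi_Au_q)\|^2\leq C\sum_{i=0}^m\int_{2A}|D^{m-i}\chi_A|^2f_i\,dx\\
\leq C\sum_{i=0}^m\sigma(2A)^{\frac1{p_i}}\leq C\Big(\frac jk\Big)^{1-\frac{2m}N},
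\end{multline}
where the last step uses $j\leq k$.

By \eqref{den} and \eqref{num}, for each of the $k$ annuli there is an index $q$ such that $\chi_Au_q$ is non-zero and has Rayleigh quotient at most $C(k/j)^{2m/N}\lambda$. These $k$ functions belong to $C_c^\infty(\Omega)$ and have disjoint supports. Hence $\lambda_k[\rho]\leq C(k/j)^{2m/N}\lambda$, and we let $\lambda$ decrease to $\lambda_j[\rho]$.
\end{proof}

\subsection{Non-existence of uniform bounds for \texorpdfstring{$N\leq2m$}{N<=2m}}

We use the concentrating densities of \cite[\S\,5]{cp}. Fix distinct points $a_1,\dots,a_j\in\Omega$, and for small $\eps>0$ set
$$
\rho_\eps:=\eps+\eps^{-N}\sum_{i=1}^j\mathbf 1_{B(a_i,\eps)}.
$$

\begin{thm}\label{thm_counter}
Let $N\leq2m$ and let $\Omega$ be bounded. Then $\lambda_{j+1}[\rho_\eps]/\lambda_j[\rho_\eps]\to+\infty$ as $\eps\to0^+$.
\end{thm}

\begin{proof}
In this proof the constants may depend on $\Omega$ and on the points. The space $H^m_0(\Omega)$ embeds in $W^{1,q}(\R^N)$, with $q=N$ if $N=2m$, and with some $q>N$ if $N<2m$. If $u$ has mean zero on $B(a_i,\eps)$, the Poincar\'e and H\"older inequalities give
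$$
\eps^{-N}\int_{B(a_i,\eps)}u^2dx\leq C\eps^{2-\frac{2N}q}\|\nabla u\|_{L^q}^2\leq C\eps^{2-\frac{2N}q}\|D^mu\|^2.
$$
Imposing these $j$ linear conditions, we get $\lambda_{j+1}[\rho_\eps]\geq c(\eps+\eps^{2-2N/q})^{-1}$.

If $N<2m$ this lower bound diverges. On the other hand, $j$ fixed test functions with disjoint supports, equal to $1$ near the respective points, give $\lambda_j[\rho_\eps]\leq C$.

If $N=2m$ we have $\lambda_{j+1}[\rho_\eps]\geq c$. The function $v_i=1-\theta(2\log|x-a_i|/\log\eps)$ equals $1$ on $B(a_i,\eps)$ and vanishes outside $B(a_i,\sqrt\eps)$. It satisfies $|D^mv_i|\leq C|\log\eps|^{-1}|x-a_i|^{-m}$, hence $\|D^mv_i\|^2\leq C/|\log\eps|$. Therefore $\lambda_j[\rho_\eps]\leq C/|\log\eps|$.
\end{proof}

\subsection{Domains in hyperbolic space}

Let $\tilde\lambda_k$ be the Dirichlet eigenvalues of $-\Delta-(N-1)^2/4$ on a bounded open subset of the hyperbolic space of curvature $-1$. Cheng and Yang \cite{cy09} proved that they satisfy \eqref{yang} with $\kappa=4$, which gives the growth $k^2$. Regarding the metric as a density, we reach the Weyl exponent.

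\begin{thm}\label{thm_hyp}
If $N\geq3$, then $\tilde\lambda_k\leq C_Nk^{2/N}\tilde\lambda_1$ for all $k$.
\end{thm}

\begin{proof}
In the half-space model, write the unknown as $x_N^{(N-2)/2}u$. The Rayleigh quotient becomes $\mathcal E(u)/\int\rho u^2dx$, where
$$
\mathcal E(u)=\int\Big(|\nabla u|^2-\frac{u^2}{4x_N^2}\Big)dx,\qquad\rho=x_N^{-2}.
$$
The Hardy--Sobolev--Maz'ya inequality \cite{mazya} states that $\|u\|^2_{L^{2N/(N-2)}}\leq C\mathcal E(u)$.

Let $u$ be a first eigenfunction with $\int\rho u^2dx=1$. As in the proof of Theorem \ref{thm_density}, now with $\nu=\rho u^2dx$ and $\sigma=|u|^{2N/(N-2)}dx$, we find $k$ annuli with disjoint doubles such that $\nu(A)\geq c/k$ and
$$
\int u^2|\nabla\chi_A|^2dx\leq C\sigma(2A)^{1-\frac2N}\leq Ck^{\frac2N-1}\tilde\lambda_1.
$$
The equation for $u$ gives $\mathcal E(\chi_Au)=\tilde\lambda_1\int\chi_A^2d\nu+\int u^2|\nabla\chi_A|^2dx$. Thus each $\chi_Au$ has quotient at most $(1+Ck^{2/N})\tilde\lambda_1$.
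\end{proof}

\section{Sharp ratio bounds for homogeneous bodies}\label{sec_hom}

We turn to problem \eqref{P2}, with no restriction on $N$ and $m$. All sets $\Omega$ in this section are bounded and open, and $Q_0:=]0,1[^N$.

\subsection{Weyl-type bounds in every dimension}

The results of this section rest on the following lemma. It says that if $\lambda_k(\Omega)$ is large, then all functions of moderate energy are almost supported in one set of controlled volume. For $p=k=1$ it is in the spirit of the estimates of the first eigenvalue by Lieb \cite{lieb2} and by Maz'ya and Shubin \cite{ms}.

\begin{lemma}\label{cubes}
Let $p\in\mathbb N$ and $\Lambda>\lambda_p(Q_0)$. There exists $C_0=C_0(N,m,l,p,\Lambda)$ with the following property. Given $\Omega$ and $k$, set $h:=(\Lambda/\lambda_k(\Omega))^{1/(2s)}$. Then there is a union $E$ of fewer than $k/p$ cubes of side $h$ such that
\begin{equation}\label{outside}
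\int_{\R^N\setminus E}v^2dx\leq C_0\sum_{i=1}^mh^{2i}\|D^iv\|^2\qquad\text{for all }v\in H^m_0(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume that $h=1$, that is, $\lambda_k(\Omega)=\Lambda$. Let $E$ be the union of the integer translates $Q$ of $Q_0$ for which $\lambda_p(\Omega\cap Q)<\Lambda$. If there are $q\geq1$ such cubes, then $\lambda_{pq}(\Omega)<\Lambda$. Hence $q<k/p$.

Choose a $p$-dimensional space $F\subset C_c^\infty(Q_0)$ on which $R<\Lambda$. For $f\in F$ we have $\|wf-f\|_{H^m}\leq C\|w-1\|_{H^m(Q_0)}\|f\|_{C^m}$. So there is $\eta\in]0,1[$ such that
\begin{equation}\label{eta}
\|w-1\|_{H^m(Q_0)}\leq\eta\quad\Longrightarrow\quad\dim(wF)=p\ \text{ and }\ R<\Lambda\text{ on }wF.
\end{equation}
Let $Q$ be a cube which is not part of $E$; after a translation, $Q=Q_0$. Let $\bar v$ be the mean of $v$ on $Q$. Since $vF\subset H^m_0(\Omega\cap Q)$, if $\bar v\neq0$ the conclusion of \eqref{eta} fails for $w=v/\bar v$. In all cases, then, $\eta|\bar v|\leq\|v-\bar v\|_{H^m(Q)}$. By the Poincar\'e inequality,
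$$
\int_Qv^2dx\leq\frac2{\eta^2}\|v-\bar v\|^2_{H^m(Q)}\leq\frac C{\eta^2}\sum_{i=1}^m\int_Q|D^iv|^2dx.
$$
Summing over these cubes gives \eqref{outside} with $C_0=C\eta^{-2}$.
\end{proof}

\begin{thm}\label{thm_order}
There exists $C=C(N,m,l)$ such that, for all $\Omega$ and $1\leq j\leq k$,
$$
\lambda_k(\Omega)\leq C\Big(\frac kj\Big)^{\frac{2s}N}\lambda_j(\Omega).
$$
\end{thm}

\begin{proof}
Let $u_1,\dots,u_j$ be $L^2$-orthonormal eigenfunctions for the first $j$ eigenvalues of the problem with the same $m$ and with $l=0$. Rescale $\Omega$ so that the $j$-th of these eigenvalues is $1$. By \eqref{interp} we have $R(u)\geq(\|D^mu\|/\|u\|)^{2s/m}$, so that $\lambda_j(\Omega)\geq1$. Again by \eqref{interp}, $\|D^iu_q\|\leq1$ for $i\leq m$. Put $f:=\sum_qu_q^2$. Lemma \ref{rumin} with $a=1$, $b=0$ gives $\int f^{1+2/N}dx\leq Cj$.

We apply Lemma \ref{cubes} with $p=1$ and $\Lambda=2\lambda_1(Q_0)$. If $h^2\leq\min\{1,(2mC_0)^{-1}\}$, then \eqref{outside} and H\"older's inequality give
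$$
\frac j2\leq\int_Ef\,dx\leq(Cj)^{\frac N{N+2}}(kh^N)^{\frac2{N+2}}.
$$
Hence $h\geq c(j/k)^{1/N}$. This also holds for larger $h$, because $j\leq k$. We conclude that $\lambda_k(\Omega)=\Lambda h^{-2s}\leq C(k/j)^{2s/N}$.
\end{proof}

\subsection{The best constant as \texorpdfstring{$k\to\infty$}{k tends to infinity}}

For large $p$, Lemma \ref{cubes} loses almost nothing in the volume of $E$. This identifies the constant.

\begin{thm}\label{thm_sharp}
For all $N\geq2$, $0\leq l<m$ and $j\in\mathbb N$,
$$
\lim_{k\to\infty}k^{-\frac{2s}N}\sup_\Omega\frac{\lambda_k(\Omega)}{\lambda_j(\Omega)}=\frac{W_N^s}{\lambda_j^*}.
$$
\end{thm}

\begin{rem}
For membranes and $j=1$ the limit is $4\Gamma(1+N/2)^{4/N}/z_N^2$, where $z_N$ is the first positive zero of the Bessel function $J_{N/2-1}$. In the plane it equals $0.691\ldots$. For general $j$, P\'olya's conjecture $\lambda_j^*\geq W_Nj^{2/N}$ is equivalent to the statement that $\sup_\Omega\lambda_k/\lambda_j\leq(1+o(1))(k/j)^{2/N}$ as $k\to\infty$.
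\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
By exhaustion from inside, the infimum in \eqref{star} may be restricted to smooth sets. Theorem \ref{weyl} then shows that the lower limit is at least $W_N^s/\lambda_j^*$. We prove the opposite inequality in two steps. Fix $\eps>0$.

{\it Step 1.} We reduce to subsets of a fixed bounded set (for the Laplacian, reductions of this kind appear in \cite{mp}). Precisely, we claim that there is a bounded set $D$ such that, for every $\Omega$ with $\lambda_j(\Omega)=1$, some open set $\Omega'\subset D$ satisfies
\begin{equation}\label{reduce}
\lambda_j(\Omega')\leq1+\eps,\qquad\lambda_k(\Omega')\geq\lambda_k(\Omega)\quad\text{for all }k.
\end{equation}

Apply Lemma \ref{cubes} with $p=k=j$ and $\Lambda=2\lambda_j(Q_0)$. The set $E$ is empty and $h$ does not depend on $\Omega$. So \eqref{outside}, \eqref{interp} and Young's inequality give $\|v\|_{H^m}\leq C_j\|D^mv\|$ on $H^m_0(\Omega)$. In particular, the first eigenfunctions $u_1,\dots,u_j$, chosen orthonormal for the norm $\|D^lu\|$, satisfy $\|u_q\|_{H^m}\leq C_j$.

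Consider a grid of cubes of side $T>2$. Let $\zeta$ be a smooth periodic function which vanishes near the faces, equals $1$ at distance at least $1$ from them, and has $C^m$-norm bounded independently of $T$. The support of $1-\zeta$ occupies a fraction at most $2N/T$ of each cube. Averaging over the translations of the grid, we find a position for which
$$
\sum_{q=1}^j\|(1-\zeta)u_q\|_{H^m}^2\leq\frac{C_j}T.
$$
If $T$ is large, independently of $\Omega$, the functions $\zeta u_q$ span a $j$-dimensional space on which $R\leq1+\eps$. Hence the disjoint union of the intersections of $\Omega$ with the open cubes has $j$-th eigenvalue at most $1+\eps$. Its first $j$ eigenvalues come from at most $j$ of these intersections. We translate those into $j$ fixed disjoint cubes of side $T$ and discard the others. The resulting set $\Omega'$ satisfies \eqref{reduce}.

{\it Step 2.} Let $V>0$. Suppose that for infinitely many $k$ there are sets $\Omega_k$ with
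$$
\lambda_j(\Omega_k)=1,\qquad\lambda_k(\Omega_k)\geq W_N^s(k/V)^{\frac{2s}N}.
$$
It suffices to prove that $\lambda_j^*\leq V^{2s/N}$.

Let $\Omega_k'\subset D$ be given by Step 1. Let $u_{k,1},\dots,u_{k,j}$ be its first eigenfunctions, orthonormal for $\|D^lu\|$. They are bounded in $H^m(\R^N)$, because $D$ is bounded. Along a subsequence, $u_{k,q}\to v_q$ weakly in $H^m$ and strongly in $H^{m-1}$. The limits are orthonormal for $\|D^lu\|$, and by lower semicontinuity $R\leq1+\eps$ on their span. Put $f:=\sum_qv_q^2$ and $S:=\{f>0\}$.

By Theorem \ref{weyl} we can fix $p$ such that
$$
\lambda_p(Q_0)<\Lambda:=W_N^s\big((1+\eps)p\big)^{\frac{2s}N}.
$$
Let $h_k$ and $E_k$ be given by Lemma \ref{cubes} for $\Omega_k'$ and $k$. Then $h_k^N\leq(1+\eps)pV/k$. Therefore $h_k\to0$ and $|E_k|\leq(1+\eps)V$. From \eqref{outside} and the strong convergence we get $\int_{\R^N\setminus E_k}f\,dx\to0$. Since $S$ has finite measure and $f>0$ on $S$, it follows that $|S\setminus E_k|\to0$. Thus $|S|\leq(1+\eps)V$, and Lemma \ref{relax} gives
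$$
\lambda_j^*\leq(1+\eps)\big((1+\eps)V\big)^{\frac{2s}N}.
$$
It remains to let $\eps\to0$.
\end{proof}

\subsection{Membranes: remainder estimate and convergence to the ball}

Here $m=1$ and $l=0$. Let $B$ be the ball centered at the origin with $\lambda_1(B)=1$, and let $u_B$ be its first eigenfunction. First eigenfunctions are taken non-negative and normalized in $L^2$.

\begin{thm}\label{thm_ball}
Let $\beta:=\frac2{N(N+7)}$.
\begin{enumerate}[i)]
\item For all $\Omega$ and $k$,
$$
\frac{\lambda_k(\Omega)}{\lambda_1(\Omega)}\leq W_N\Big(\frac k{|B|}\Big)^{\frac2N}\big(1+C_Nk^{-\beta}\big).
$$
\item Suppose that $\lambda_1(\Omega_k)=1$ and $\lambda_k(\Omega_k)/\lambda_k(B)\to1$, and let $u_k$ be a first eigenfunction of $\Omega_k$. Then, after translations, $u_k\to u_B$ in $H^1(\R^N)$. Moreover $\lambda_j(\Omega_k)\to\lambda_j(B)$ for every fixed $j$.
\end{enumerate}
\end{thm}

The sets $\Omega_k$ need not converge in measure, since adding any number of sufficiently small disjoint balls does not change the first $k$ eigenvalues.

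\begin{proof}
We begin with $i)$. By Theorem \ref{thm_order} we may assume that $k$ is large. Let $p:=\lceil k^{2/(N+7)}\rceil$ and $\delta:=p^{-1/N}\leq k^{-\beta}$.

In the proof of Lemma \ref{cubes} we can take as $F$ the span of the first $p$ eigenfunctions of $Q_0$, since they are Lipschitz and vanish on $\partial Q_0$. They are products of sines, and counting lattice points gives $\lambda_p(Q_0)\leq W_Np^{2/N}(1+C\delta)$. If $f\in F$ and $\|f\|=1$, then $|f|\leq Cp^{1/2}$ and $|\nabla f|\leq Cp^{1/2+1/N}$. So $\|w-1\|_{H^1(Q_0)}\leq\eta$ implies
$$
\|wf\|\geq1-C\eta p^{\frac12},\qquad\|\nabla(wf)\|\leq\lambda_p(Q_0)^{\frac12}+C\eta p^{\frac12+\frac1N}.
$$
Thus \eqref{eta} holds with $\eta=c\delta p^{-1/2}$ and $\Lambda=W_Np^{2/N}(1+C\delta)$, and we can take $C_0=Cp^{1+2/N}$.

Let $\lambda_1(\Omega)=1$, with first eigenfunction $u$, and define $V$ by $\lambda_k(\Omega)=W_N(k/V)^{2/N}$. We have to show that $V\geq|B|-C\delta$, so we may assume that $V\leq2|B|$. Then $C_0h^2\leq Cp^{1+4/N}k^{-2/N}\leq C\delta^3$, and the lemma gives a set $E$ with
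\begin{equation}\label{quant}
|E|\leq V+C\delta,\qquad\int_{\R^N\setminus E}w^2dx\leq C\delta^3\|\nabla w\|^2\quad\text{for all }w\in H^1_0(\Omega).
\end{equation}
Let $S:=\{x\in\Omega:u(x)>\delta\}$ and $v:=(u-\delta)_+\in H^1_0(S)$. By \eqref{quant} and Chebyshev's inequality,
\begin{equation}\label{trunc}
|S|\leq V+C\delta,\qquad\|u-v\|^2\leq\delta^2|E|+C\delta^3\leq C\delta^2.
\end{equation}
Since $\|\nabla v\|\leq1$, we get $\lambda_1(S)\leq1+C\delta$. The Faber--Krahn inequality gives $|S|\geq|B|-C\delta$, which proves $i)$.

For $ii)$ we apply the same construction to $\Omega_k$. Now $V_k\to|B|$, hence $|S_k|\to|B|$ and $\lambda_1(S_k)\to1$. The Faber--Krahn inequality is stable \cite{bdv}: these two limits imply that $|S_k\triangle B|\to0$ after translations. The functions $v_k$ are bounded in $H^1(\R^N)$, hence in $L^q$ for some $q>2$, and so $\int_{\R^N\setminus B}v_k^2dx\to0$. By Rellich's theorem and \eqref{trunc}, the sequence $u_k$ is precompact in $L^2(\R^N)$. Every limit is a non-negative normalized function in $H^1_0(B)$ with energy at most $1$, so it equals $u_B$. The convergence is strong in $H^1$, because $\|\nabla u_k\|=1=\|\nabla u_B\|$.

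If $f\in C_c^\infty(B)$, then $u_kf/u_B$ belongs to $H^1_0(\Omega_k)$ and tends to $f$ in $H^1$. Hence $\limsup\lambda_j(\Omega_k)\leq\lambda_j(B)$. Next, \eqref{quant} with $w=u_k$ gives $|B\setminus E_k|\to0$, and then $|E_k\setminus B|\to0$. Using \eqref{quant} and the $L^q$-bound again, we see that the first $j$ eigenfunctions of $\Omega_k$ tend to zero in $L^2(\R^N\setminus B)$. Along subsequences they therefore converge in $L^2$ to orthonormal functions in $H^1_0(B)$. This gives $\liminf\lambda_j(\Omega_k)\geq\lambda_j(B)$.
\end{proof}

\section{Ratio bounds on submanifolds}\label{sec_sub}

Let $\Sigma$ be a compact connected $N$-dimensional Riemannian manifold, possibly with smooth boundary, isometrically immersed in $\R^d$. We use the same letter for a point and for its image, and normalize the mean curvature vector by $\Delta x=NH$. Set
$$
L:=-\Delta+\frac{N^2}4|H|^2,\qquad\mathcal E(u):=\int_\Sigma\Big(|\nabla u|^2+\frac{N^2}4|H|^2u^2\Big),
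$$
with Dirichlet conditions if $\partial\Sigma\neq\emptyset$. The operator $L$ is positive definite, since $H\not\equiv0$ when $\Sigma$ is closed. In this section $\rho$ is bounded above and below by positive constants, $\lambda_k[\rho]$ are the eigenvalues of $Lu=\lambda\rho u$, and $C$ is an {\it absolute} constant.

\begin{thm}\label{thm_sub}
If $N\geq3$, then $\lambda_{k+1}[\rho]\leq Ck^{2/N}\lambda_1[\rho]$ for all $\rho$ and all $k\geq1$. If $\rho\equiv1$, the same holds for $N=2$.
\end{thm}

In particular, for $m=j=1$ the constant in \eqref{I1} can be chosen independent of the dimension. If $\Sigma$ is closed, then $\mu_k[\rho]\leq\lambda_{k+1}[\rho]$ and $\lambda_1[\rho]\leq\mathcal E(1)/\int_\Sigma\rho$. This gives the following consequence.

\begin{corollary}\label{cor_reilly}
Let $\Sigma$ be closed. Inequality \eqref{I3} holds for all $\rho$ if $N\geq3$, and for $\rho\equiv1$ if $N=2$.
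\end{corollary}

\begin{rem}\label{rem_ehi}
On the unit sphere $\mu_k[1]\sim(N!\,k/2)^{2/N}$. So neither the power of $k$ nor the power of $N$ in \eqref{I3} can be lowered. For $\rho\equiv1$, Theorem \ref{thm_sub} also follows from known results: the eigenvalues of $L$ satisfy \eqref{yang} with $\kappa=4/N$ by El Soufi, Harrell and Ilias \cite{ehi}, and the recursion of \cite{cy07} applies. That commutator argument does not give bounds independent of $\rho$.
\end{rem}

The constant of Theorem \ref{gny} in $\R^d$ depends on $d$, so we cannot use annuli here. We still work at the scale on which a ball has mass about $1/k$. However, we replace the disjoint cut-off functions by an overlapping family, and average over it as in Kr\"oger's method \cite{kroger}. The role of the Sobolev inequality is played by the next lemma. Its proof uses the comparison with Gaussians familiar from \cite{cly,huisken}. For $y\in\R^d$ and $\tau>0$ let
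$$
\psi_{y,\tau}(x):=\big(1+|x-y|^2/\tau^2\big)^{-N}.
$$

\begin{lemma}\label{heat}
If $f$ is a linear combination of eigenfunctions of $L$ with eigenvalues at most $a$, then
$$
\int_\Sigma\psi_{y,\tau}f^2\leq\Big(\frac{Ca\tau^2}{N^2}\Big)^{\frac N2}\|f\|^2.
$$
\end{lemma}

\begin{proof}
Let $G(x,t)=t^{-N/2}e^{-|x-y|^2/(4t)}$. From $\Delta|x-y|^2=2N+2NH\cdot(x-y)$ we get
$$
(\partial_t+L)G=\Big|\frac{(x-y)^\perp}{2t}+\frac N2H\Big|^2G\geq0,
$$
where $\perp$ denotes the normal component. By the maximum principle, $e^{-tL}\big(e^{-|\cdot-y|^2/(4t_0)}\big)\leq(t_0/t)^{N/2}$ for all $t,t_0>0$. We combine this with the identity
\begin{equation}\label{gamma}
b^{-N}=\frac1{\Gamma(N)}\int_0^\infty\xi^{N-1}e^{-\xi b}d\xi,\qquad b>0,
\end{equation}
and with Stirling's formula, and obtain
$$
e^{-tL}\psi_{y,\tau}\leq\frac{\Gamma(N/2)}{\Gamma(N)}\Big(\frac{\tau^2}{4t}\Big)^{\frac N2}\leq\Big(\frac{C\tau^2}{Nt}\Big)^{\frac N2}.
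$$
Take $t=N/a$ and write $f=e^{-tL}g$, with $\|g\|\leq e^N\|f\|$. The kernel of $e^{-tL}$ is symmetric, non-negative and of mass at most $1$. Hence $f^2\leq e^{-tL}(g^2)$, and $\int_\Sigma\psi_{y,\tau}f^2\leq\int_\Sigma g^2\,e^{-tL}\psi_{y,\tau}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sub}]
Let $e_1,e_2,\dots$ be an orthonormal basis of $L^2(\Sigma,\rho)$ with $Le_q=\lambda_q[\rho]\rho e_q$. Put $u:=e_1$, and let $\nu$ be the probability measure on $\Sigma$ with density $\rho u^2$.

{\it Step 1.} We define the local scale. For $x,z\in\R^d$ let
$$
\Psi(z,\tau):=\int_\Sigma\psi_{z,\tau}\,d\nu,\qquad r(x):=\inf\Big\{\tau+|x-z|:\Psi(z,\tau)\geq\frac1{4k}\Big\}.
$$
The function $\Psi$ is continuous and increases to $1$ as $\tau\to\infty$. It tends to $0$ uniformly in $z$ as $\tau\to0$, because the image of $\nu$ in $\R^d$ has no atoms. Hence $r$ is finite, $1$-Lipschitz and bounded away from zero, and
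\begin{equation}\label{small}
\Psi(x,r(x))\leq\frac1{4k}.
\end{equation}
If $r(x)<\tau$, there is $z$ with $|x-z|<\tau$ and $\Psi(z,\tau)\geq1/(4k)$. For such $z$ we have $\psi_{x,\tau}\geq3^{-N}\psi_{z,\tau}$. Thus $\mathbf 1_{\{r<\tau\}}\leq4k\,3^N\Psi(\cdot,\tau)$. Integrating the inequality of Lemma \ref{heat} with respect to $d\nu(y)$, we get, for $f$ as in that lemma,
\begin{equation}\label{level}
\int_{\{r<\tau\}}f^2\leq(Ma\tau^2)^{\frac N2}\|f\|^2,\qquad M:=\frac{Ck^{2/N}}{N^2}.
\end{equation}

{\it Step 2.} We prove the Hardy-type inequality
\begin{equation}\label{hardy}
\int_\Sigma\frac{u^2}{r^2}\leq CM\,\mathcal E(u).
\end{equation}
Let $N\geq3$. Write $u=\sum_{q\in\mathbb Z}u_q$, where $u_q$ is the $L^2(\Sigma)$-orthogonal projection of $u$ onto the eigenspaces of $ML$ with eigenvalues in $]4^{q-1},4^q]$. For $p\in\mathbb Z$ let $S_p:=\{x\in\Sigma:r(x)<2^{-p}\}$. By \eqref{level},
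$$
2^p\|u_q\|_{L^2(S_p)}\leq2^p\min\big\{1,2^{(q-p)N/2}\big\}\|u_q\|\leq2^{-|p-q|/2}\,2^q\|u_q\|.
$$
The triangle inequality and Young's inequality for convolutions on $\mathbb Z$ give
$$
\int_\Sigma\frac{u^2}{r^2}\leq4\sum_p4^p\|u\|^2_{L^2(S_p)}\leq C\sum_q4^q\|u_q\|^2\leq CM\,\mathcal E(u).
$$
If $\rho\equiv1$ and $N\geq2$, Lemma \ref{heat} applies directly to $f=u$, with $a=\mathcal E(u)$. It gives $\Psi(z,\tau)\leq(C\mathcal E(u)\tau^2/N^2)^{N/2}$. Hence $r^{-2}\leq CM\mathcal E(u)$ everywhere, and \eqref{hardy} holds again.

{\it Step 3.} We construct the test functions. For $x,y\in\Sigma$ set
$$
K(x,y):=\Big(\frac{2r(x)r(y)}{r(x)^2+r(y)^2+|x-y|^2}\Big)^N.
$$
Gaussian kernels are positive semi-definite, hence so is $K$, by \eqref{gamma}. As $K$ is continuous, we can write $K(x,y)=\sum_i\phi_i(x)\phi_i(y)$ with countably many real functions $\phi_i$. We have $\sum_i\phi_i^2=1$. Since $r$ is $1$-Lipschitz,
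$$
\sum_i\big(\phi_i(x)-\phi_i(y)\big)^2=2-2K(x,y)\leq\frac{2N|x-y|^2}{r(x)r(y)}.
$$
So the $\phi_i$ are Lipschitz, and $\sum_i|\nabla\phi_i|^2\leq2N^2/r^2$ almost everywhere. By \eqref{hardy},
\begin{equation}\label{energy}
\sum_i\mathcal E(u\phi_i)\leq2\mathcal E(u)+4N^2\int_\Sigma\frac{u^2}{r^2}\leq Ck^{\frac2N}\lambda_1[\rho].
\end{equation}

Let $t_q:=\sum_i\big(\int_\Sigma\rho u\phi_ie_q\big)^2$. By Parseval's identity $\sum_qt_q=1$, and the left-hand side of \eqref{energy} equals $\sum_q\lambda_q[\rho]t_q$. Moreover, $t_q$ is the scalar product of $u(x)K(x,y)u(y)$ with $e_q(x)e_q(y)$ in $L^2(\Sigma\times\Sigma,\rho\otimes\rho)$. The arithmetic-geometric mean inequality gives $K(x,y)^2\leq\psi_{x,r(x)}(y)$. Hence, by Bessel's inequality and \eqref{small},
$$
\sum_qt_q^2\leq\iint K^2\,d\nu\,d\nu\leq\frac1{4k}.
$$
It follows that $t_1+\cdots+t_k\leq1/2$. The left-hand side of \eqref{energy} is therefore at least $\lambda_{k+1}[\rho]/2$, and the theorem is proved.
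\end{proof}

\appendix
\section{Two lemmas on Sobolev functions}\label{app}

The first lemma is known. It contains the Lieb--Thirring inequality ($a=1$, $b=0$) and Lieb's inequality for Riesz potentials of orthonormal functions \cite{lieb1} ($a=b$). We include the short proof by Rumin's method \cite{rumin}.

\begin{lemma}\label{rumin}
Let $a>0$, $0\leq b\leq a$ and $b<N/2$. Let $g_1,\dots,g_j\in H^a(\R^N)$ be real functions such that $\|(-\Delta)^{b/2}\sum_qc_qg_q\|\leq|c|$ for all $c\in\R^j$. Then $f:=\sum_qg_q^2$ satisfies
$$
\int_{\R^N}f^{1+\frac{2a}{N-2b}}dx\leq C_{N,a,b}\sum_{q=1}^j\|(-\Delta)^{a/2}g_q\|^2.
$$
\end{lemma}

\begin{proof}
Let $P_\tau$ be the Fourier projection onto $\{|\xi|\leq\tau\}$. For $|c|=1$, the Cauchy--Schwarz inequality gives $|\sum_qc_qP_\tau g_q(x)|^2\leq C\tau^{N-2b}$. Maximizing over $c$, we get $\sum_q|P_\tau g_q(x)|^2\leq C\tau^{N-2b}$. Hence $\sum_q|(1-P_\tau)g_q(x)|^2\geq f(x)/4$ whenever $4C\tau^{N-2b}\leq f(x)$. We conclude by inserting this bound in the identity
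$$
\sum_q\|(-\Delta)^{a/2}g_q\|^2=\int_{\R^N}\int_0^\infty\sum_q|(1-P_\tau)g_q(x)|^2\,2a\tau^{2a-1}d\tau\,dx.
$$
\end{proof}

The second lemma allows us to use measurable sets in \eqref{star}. It can also be deduced from spectral synthesis in Sobolev spaces \cite{ah}.

\begin{lemma}\label{relax}
Let $v_1,\dots,v_j\in H^m(\R^N)$ be linearly independent and compactly supported, with $R\leq\lambda$ on their span. Let $S:=\{\sum_qv_q^2>0\}$. Then $\lambda_j^*\leq\lambda|S|^{2s/N}$.
\end{lemma}

\begin{proof}
Consider a grid of open cubes $Q$ of side $h\leq1$, with concentric doubles $2Q$. Take a partition of unity $\zeta_Q\in C_c^\infty(2Q)$ with $|D^i\zeta_Q|\leq Ch^{-i}$. Call $Q$ full if $|2Q\cap S|>|2Q|/2$. Let $U_h$ be the union of the sets $2Q$ over the full cubes, and $G_h$ their union over the remaining cubes. Let $\zeta_h\in C_c^\infty(U_h)$ be the sum of the $\zeta_Q$ over the full cubes.

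By the Lebesgue density theorem, almost every point of $S$ lies outside $G_h$ for small $h$. Likewise, almost every point of $\R^N\setminus S$ lies outside $U_h$ for small $h$. The sets $U_h$ are uniformly bounded, so $\limsup_{h\to0}|U_h|\leq|S|$.

All derivatives of $v_q$ up to order $m$ vanish almost everywhere outside $S$. If $Q$ is not full, they vanish on at least half of $2Q$. Repeated use of the Poincar\'e inequality then gives $\|D^iv_q\|_{L^2(2Q)}\leq Ch^{m-i}\|D^mv_q\|_{L^2(2Q)}$. The cubes $2Q$ have bounded overlap, hence
$$
\|v_q-\zeta_hv_q\|_{H^m}^2\leq C\int_{G_h\cap S}|D^mv_q|^2dx\to0
$$
by dominated convergence. Since $\zeta_hv_q\in H^m_0(U_h)$, we obtain $\limsup_{h\to0}\lambda_j(U_h)\leq\lambda$. The lemma now follows from \eqref{star}.
\end{proof}

\end{document}
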